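\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title[Classification of attainable measures]{A classification of the measures attainable from lattice points on circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weak limits of the angular distributions of lattice points on circles are known as attainable measures. Kurlberg and Wigman determined the possible values of their first two non-trivial Fourier coefficients. We classify the measures themselves: they are the convolutions of a wrapped Gaussian with countably many uniform measures on finite arithmetic progressions.

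This describes the set of possible first $k$ coefficients for every $k$, and makes membership in it decidable. We also extend the sharp inequalities of Kurlberg and Wigman from the second coefficient to the $k$-th. For $k\ge3$ the first $k$ coefficients together are not characterized by finitely many polynomial inequalities, and they fill a volume $\exp(-\Theta(k^2))$.
\end{abstract}

\maketitle

\section{Introduction}

For a positive integer $n$ that is a sum of two squares, let $\mu_n$ be the uniform probability measure on the finite subset
$$\{\lambda/\sqrt n:\ \lambda\in\Z[i],\ |\lambda|^2=n\}$$
of the unit circle. Each $\mu_n$ is \emph{symmetric}, that is, invariant under $z\mapsto iz$ and $z\mapsto\bar z$. A symmetric probability measure $\mu$ is determined by the real numbers
$$c_m(\mu):=\hat\mu(4m)=\int z^{-4m}\,d\mu(z),\qquad m\ge1 .$$

\begin{definition}[\cite{KW}]
A measure is {\bf attainable} if it is a weak limit point of the sequence $\{\mu_n\}$, and {\bf square free attainable} if it is a limit point along square free $n$. We write
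$$\Ac_k:=\{(c_1(\mu),\dots,c_k(\mu)):\ \mu\text{ is attainable}\}\subseteq\R^k .$$
\end{definition}

Kurlberg and Wigman asked which measures are attainable. Their main theorem \cite[Theorem 1.3]{KW} shows that a point $(x,y)$ with $|x|>1/3$ lies in $\Ac_2$ if and only if $|x|\le1$ and
\begin{equation}\label{eq:KW}
2x^2-1\le y\le\max\left(x^4,(2|x|-1)^2\right).
\end{equation}
They also described the rest of $\Ac_2$, which has infinitely many spikes. Sartori \cite{Sa} proved their conjecture that the spikes are bounded by analytic curves.

These results concern two coefficients. Our main result is a necessary and sufficient condition on all of them. For an integer $A\ge2$ put
$$G_A(t):=\frac{\sin At}{A\sin t}=\frac1A\sum_{i=0}^{A-1}\cos\big((A-1-2i)t\big).$$

\begin{thm}\label{thm:class}
A symmetric probability measure $\mu$ is attainable if and only if
\begin{equation}\label{eq:class}
c_m(\mu)=\rho^{m^2}\prod_{j=1}^\infty G_{A_j}(m\theta_j)\qquad\text{for all }m\ge1,
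\end{equation}
for some $\rho\in[0,1]$, primes $A_j$, and angles $\theta_j\ge0$ with $\sum_jA_j^2\theta_j^2<\infty$. Every such choice of parameters defines an attainable measure.
\end{thm}

The value $\rho=0$ gives Haar measure. For $\rho=e^{-\sigma^2/2}$, formula \eqref{eq:class} says that $4\arg z$ is distributed modulo $2\pi$ as
\begin{equation}\label{eq:series}
\sigma Z+\sum_j\theta_jU_j ,
\end{equation}
where $Z$ is standard normal, $U_j$ is uniform on $\{1-A_j,3-A_j,\dots,A_j-1\}$, and all the variables are independent.

For finitely many coefficients, finitely many factors suffice, and no closure has to be taken.

\begin{thm}\label{thm:finite}
For every $k\ge1$,
\begin{equation}\label{eq:finite}
\Ac_k=\Big\{\Big(\rho^{m^2}\prod_{j=1}^NG_{A_j}(m\theta_j)\Big)_{m\le k}:\ \rho\in[0,1],\ N\ge0,\ A_j\ge2,\ \theta_j\in\R\Big\}.
\end{equation}
Moreover, there is an algorithm which, given $k$ and $c\in\Q^k$, decides whether $c\in\Ac_k$.
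\end{thm}

\subsection{Square free attainable measures}

For square free $n$ only $G_2=\cos$ occurs, but the uniform measure on a finite subgroup can appear as an extra factor in the limit.

\begin{thm}\label{thm:sqfree}
A symmetric probability measure $\mu$ is square free attainable if and only if
$$c_m(\mu)=\one_{q\mid m}\,\rho^{m^2}\prod_{j=1}^\infty\cos(m\theta_j)\qquad\text{for all }m\ge1,$$
for some integer $q\ge1$, $\rho\in[0,1]$, and angles with $\sum_j\theta_j^2<\infty$.
\end{thm}

\subsection{The max curve for higher coefficients}

Let $T_k$ be the Chebyshev polynomial, so that $T_k(\cos t)=\cos kt$. For fixed $k$ put
$$F_r(x):=T_k(x^{1/r})^r,\qquad F_\infty(x):=x^{k^2}.$$
The curve $F_r$ comes from products of $r$ primes with nearly equal angles, and $F_\infty$ from the Gaussian. For $k=2$ and $x>1/3$, \eqref{eq:KW} reads $F_1\le y\le\max(F_2,F_\infty)$. The upper bound persists for every $k$, while the lower bound acquires a second branch.

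\begin{thm}\label{thm:max}
Let $k\ge3$ and $\cos^2(\pi/k)<x\le1$. There is an attainable measure $\mu$ with $(\hat\mu(4),\hat\mu(4k))=(x,y)$ if and only if
\begin{equation}\label{eq:max}
\min\big(F_1(x),F_3(x)\big)\le y\le\max\big(F_2(x),F_\infty(x)\big).
\end{equation}
In that case $\mu$ may be chosen square free attainable.
\end{thm}

Negative $x$ are covered by the symmetry $(x,y)\mapsto(-x,(-1)^ky)$. The number $\cos^2(\pi/k)$ is the largest $x<1$ at which $y=1$ is attainable, as $1/3$ is for $k=2$. For smaller $|x|$ we have the description \eqref{eq:finite}, but no closed formula for the boundary.

\subsection{The structure of $\Ac_k$ for $k\ge3$}

One might hope for a finite list of inequalities like \eqref{eq:KW} characterizing the first $k$ coefficients jointly, at least when $c_1$ is near $1$. This fails for every $k\ge3$. Recall that a set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities.

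\begin{thm}\label{thm:wild}
\begin{enumerate}
\item For $k\ge3$ and $\delta>0$, the set $\Ac_k\cap\{c_1>1-\delta\}$ is not semialgebraic.
\item For $k\ge19$, no algorithm decides whether an open semialgebraic subset of $\R^k$, given by polynomials with integer coefficients, meets $\Ac_k$.
\end{enumerate}
\end{thm}

We can nevertheless measure $\Ac_k$. The coefficient vectors of all symmetric measures fill a volume of at least $1/k!$, since they include the set $\sum|c_m|\le1/2$. The attainable ones are much rarer.

\begin{thm}\label{thm:volume}
There is a constant $\gamma>0$ such that
$$e^{-k^2}\le\vol(\Ac_k)\le e^{-\gamma k^2}$$
for all sufficiently large $k$.
\end{thm}

\subsection{Discussion}

Attainable measures determine the possible leading constants in the variance of the nodal length \cite{KKW} and of the number of nodal intersections \cite{RW} of arithmetic random waves. They also appear in the study of lattice points on hyperbolic circles \cite{CKLW}. As far as we know, the classification had not been taken beyond \cite{KW,Sa}.

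We take from \cite{KW} the reduction to products of the functions $G_A$, and the idea of sorting factors by sign, which is used for Theorem \ref{thm:max}. Our compactness lemma (Lemma \ref{lem:compact}) follows an argument that is familiar on the real line. Close relatives are the product representation of Hwang and Zacharovas \cite{HZ} and the description of limits of uniform sums by Billey and Swanson \cite{BS}. On the circle the variance need not stay bounded, and we handle this by passing to a subgroup of frequencies.

Theorem \ref{thm:wild} is inspired by Acevedo, Blekherman, Debus and Riener \cite{ABDR}. They proved statements of both kinds for power sums of non-negative numbers, using a reduction of Hatami and Norine \cite{HN}. Here power sums are seen only approximately, and prime powers contribute terms of a different shape, which are controlled by Lemma \ref{lem:poly}.

\subsection{Outline}

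Section \ref{sec:examples} applies the classification to examples, and Section \ref{sec:fourier} collects notation and estimates. Theorems \ref{thm:class} and \ref{thm:sqfree} are proved in Section \ref{sec:class}. Theorems \ref{thm:finite}, \ref{thm:max}, \ref{thm:wild} and \ref{thm:volume} are proved in Sections \ref{sec:finite}--\ref{sec:volume}. One example and two technical lemmas are treated in the appendices.

\section{Examples of attainable and unattainable measures}\label{sec:examples}

Atomic, Cantor and absolutely continuous attainable measures are all constructed in \cite{KW}. These types never mix.

\begin{cor}[Corollary of Theorem \ref{thm:class}]
An attainable measure is finitely supported, or singular without atoms, or absolutely continuous.
\end{cor}

\begin{proof}
If $\rho<1$, the measure has a smooth density. If $\rho=1$ and only finitely many $\theta_j$ are non-zero, it is finitely supported. Otherwise \eqref{eq:series} is an almost surely convergent series of independent discrete variables, so its law is purely atomic, singular without atoms, or absolutely continuous \cite{JW}. It has an atom only if the product of the largest atoms of the summands is positive \cite{Le}, and here infinitely many of these are at most $1/2$. Reducing modulo $2\pi$ and lifting under $z\mapsto z^4$ preserve the type.
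\end{proof}

In particular, no proper mixture of Haar measure and an atomic measure is attainable. In \cite{KLR} this was observed for the atomic measure on $\pm1,\pm i$ when the Haar part is small.

In the next family of examples, every member satisfies \eqref{eq:KW}. With $p$ running over primes, let
$$a_0:=\frac4\pi\prod_{p\ge3}\cos\frac{\pi}{2p}\approx0.984,\qquad a_*:=\frac{a_0}{\cos(\pi/30)}\approx0.990 .$$

\begin{prop}\label{prop:cosine}
Let $|a|\le1$. The measure $(1+a\cos4\phi)\,d\phi/2\pi$ is attainable if and only if $|a|\le a_*$, and square free attainable if and only if $|a|\le a_0$.
\end{prop}

The proof is given in Appendix \ref{apx:cosine}.

\section{Fourier analysis of attainable measures}\label{sec:fourier}

\subsection{Number theoretic background}

We recall the following from \cite[Sections 4.1 and 5.1]{KW}. Suppose that $2$ divides $n$ to the exact power $e_0$, and that the primes $p_j\equiv1\pmod4$ divide it to the exact powers $e_j\ge1$. Unique factorization in $\Z[i]$ gives
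$$c_m(\mu_n)=(-1)^{e_0m}\prod_jG_{e_j+1}(m\theta_{p_j}),$$
with angles $\theta_p\in[0,\pi]$ depending only on $p$. By Hecke's theorem \cite{He}, every open subinterval of $[0,\pi]$ contains $\theta_p$ for infinitely many $p$. Note also that $(-1)^m=G_2(m\pi)$.

It follows that the coefficient sequences of attainable measures are exactly the pointwise limits of \emph{finite products} $m\mapsto\prod_jG_{A_j}(m\theta_j)$, with $A_j\ge2$ and $\theta_j\in\R$. For square free attainable measures the same holds with all $A_j=2$. Both classes of sequences are closed under products and pointwise limits, and $\Ac_k$ is compact.

\subsection{Some conventions}

We call $A$ the \emph{order} and $s=A\theta$ the \emph{width} of the factor $G_A(m\theta)$. Write $\|\theta\|=\dist(\theta,\pi\Z)$. Since $G_A$ is even and $G_A(t+\pi)=(-1)^{A-1}G_A(t)$, we may replace each $\theta_j$ by $\|\theta_j\|$ at the cost of a sign. This puts a finite product in the \emph{reduced form}
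$$c_m=\varepsilon^m\prod_jG_{A_j}(m\theta_j),\qquad\varepsilon=\pm1,\quad0\le\theta_j\le\pi/2 .$$
We shall use the identities
\begin{equation}\label{eq:split}
G_{AB}(t)=G_A(t)G_B(At),\qquad\frac{\sin t}t=\prod_{i\ge1}G_2(t/2^i).
\end{equation}
They split a factor of width $s$, or the sequence $\sin(ms)/(ms)$, into factors of prime order whose widths are at most $s,s/2,s/4,\dots$. For $q\ge2$ we also have
\begin{equation}\label{eq:subgroup}
\one_{q\mid m}=G_q(\pi m/q)\,G_2(\pi(q-1)m/q).
\end{equation}

\subsection{Basic estimates}

Let $b_l=\zeta(2l)/(l\pi^{2l})$. These are positive rationals, with $b_1=1/6$ and $\sum b_l<1$. The product formula for the sine gives
\begin{equation}\label{eq:log}
-\log G_A(\theta)=\sum_{l\ge1}b_l(1-A^{-2l})s^{2l},\qquad0\le s=A\theta<\pi .
\end{equation}
Comparing the series term by term, we get
\begin{equation}\label{eq:dilate}
0\le G_A(\lambda\theta)\le G_A(\theta)^{\lambda^2}\qquad\text{if }\lambda\ge1\text{ and }0\le\lambda A\theta\le\pi .
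\end{equation}

\begin{lem}\label{lem:basic}
Let $A\ge2$, $0\le\theta\le\pi/2$ and $s=A\theta$.
\begin{enumerate}
\item[(a)] We have $G_A(\theta)^2\le(1+s^2/4)^{-1}$. Hence a reduced product with $c_1\ne0$ satisfies $\sum_js_j^2\le4(c_1^{-2}-1)$.
\item[(b)] If $A\ge5$ and $s\ge\pi$, then $|G_A(\theta)|\le1/4$. If $A$ is odd, then $G_A\ge-1/3$ on $\R$.
\item[(c)] The function $u\mapsto G_A(u/A)$ is $1$-Lipschitz on $\R$, and differs from $\sin u/u$ by at most $|u|/A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $s<\pi$ the first term of \eqref{eq:log} gives $G_A(\theta)^2\le e^{-s^2/4}$. For $s\ge\pi$ we have $A^2\sin^2\theta\ge4s^2/\pi^2\ge1+s^2/4$.

(b) If $s\ge2\pi$, then $A\sin\theta\ge2s/\pi\ge4$. If $\pi\le s\le2\pi$, then $A\sin(s/A)\ge5\sin(s/5)$, so $|G_A(\theta)|\le-G_5(s/5)$. This is at most $1/4$, because $G_5(t)=\frac45(\cos2t+\frac14)^2-\frac14$. The second claim follows, since $G_A$ has period $\pi$ for odd $A$, and $G_3(t)=(1+2\cos2t)/3$.

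(c) The function is the midpoint Riemann sum, with $A$ cells, of $\frac12\int_{-1}^1\cos(uv)\,dv$.
\end{proof}

\section{Proof of Theorems \ref{thm:class} and \ref{thm:sqfree}: measure classification}\label{sec:class}

\begin{lem}\label{lem:compact}
Suppose that reduced finite products $c^{(n)}$, with widths $s_{n,j}$, converge pointwise to $c$, and that $\sum_js_{n,j}^2\le C$ for all $n$. Then $c$ has the form \eqref{eq:class}. If all the orders in the $c^{(n)}$ equal $2$, we may take all $A_j=2$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:class} and \ref{thm:sqfree} assuming Lemma \ref{lem:compact}]
The infinite products in the two theorems converge absolutely, since $0\le1-G_A(m\theta)\le(mA\theta)^2/2$. As $N\to\infty$,
$$\cos(m\sigma/\sqrt N)^N\to e^{-\sigma^2m^2/2},\qquad\cos(\pi m/q)^{2N}\to\one_{q\mid m}.$$
So $\one_{q\mid m}$ and $\rho^{m^2}$, $0\le\rho\le1$, come from square free attainable measures. This proves sufficiency in both theorems.

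For necessity, suppose that finite products $c^{(n)}_m=\prod_jG_{A_{n,j}}(m\theta_{n,j})$ converge pointwise to $c$. By the triangle inequality,
$$H:=\Big\{m\in\Z:\ \sup_n\sum_jA_{n,j}^2\|m\theta_{n,j}\|^2<\infty\Big\}$$
is a subgroup of $\Z$. By Lemma \ref{lem:basic}(a), applied to the angles $\|m\theta_{n,j}\|$, it contains every $m\ge1$ with $c_m\ne0$. If $H=\{0\}$ we take $\rho=0$.

Otherwise $H=q\Z$ with $q\ge1$. The finite products $m\mapsto c^{(n)}_{qm}$ have reduced widths $A_{n,j}\|q\theta_{n,j}\|$, so Lemma \ref{lem:compact} applies to them and gives $c_{qm}=\rho^{m^2}\prod_jG_{A_j}(m\theta_j)$. Since $c$ vanishes outside $H$,
$$c_m=\one_{q\mid m}\,\rho^{m^2/q^2}\prod_jG_{A_j}(m\theta_j/q).$$
In the square free case all $A_j=2$, which proves Theorem \ref{thm:sqfree}. Theorem \ref{thm:class} follows on rewriting $\one_{q\mid m}$ by \eqref{eq:subgroup} and \eqref{eq:split}.
\end{proof}

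\begin{proof}[Proof of Lemma \ref{lem:compact}]
Arrange the widths in decreasing order, and pad each product with factors of order $2$ and width $0$. Then $s_{n,j}^2\le C/j$. Put $v_{n,j}=(1-A_{n,j}^{-2})s_{n,j}^2/6$. After passing to a subsequence, the sign $\varepsilon$ is constant, $\sum_jv_{n,j}$ tends to a limit $V$, and for each $j$
$$s_{n,j}\to s_j,\qquad A_{n,j}\to A_j\in\{2,3,\dots,\infty\},\qquad v_{n,j}\to v_j .$$
By Fatou's lemma, $\sum s_j^2\le C$ and $\sum v_j\le V$. By Lemma \ref{lem:basic}(c), the $j$-th factor tends to $g_j(m)=G_{A_j}(ms_j/A_j)$, which is to be read as $\sin(ms_j)/(ms_j)$ if $A_j=\infty$.

For fixed $m$, \eqref{eq:log} shows that
$$e^{v_{n,j}m^2}G_{A_{n,j}}(m\theta_{n,j})=1+O_{m,C}(j^{-2})$$
uniformly in $n$. We may therefore pass to the limit in the product of these quantities over $j$. This gives
$$c_m=\varepsilon^m\rho^{m^2}\prod_jg_j(m),\qquad\rho=\exp\Big(\sum_jv_j-V\Big)\le1 .$$
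Finally, write $\varepsilon^m$ as $G_2(0)$ or $G_2(m\pi)$, and split each $g_j$ by \eqref{eq:split}. The splitting multiplies the sum of the squared widths by at most $4/3$.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}: finitely many coefficients}\label{sec:finite}

\subsection{Finitely many factors suffice}

The right side of \eqref{eq:finite} is contained in $\Ac_k$ by Theorem \ref{thm:class} and \eqref{eq:split}. Conversely, take a representation \eqref{eq:class} and discard the factors of width zero. We may assume that infinitely many remain. Their widths $s_j>0$ tend to $0$, so $ks_j<1$ for $j\ge j_0$. For these $j$ put
$$L_j(s):=\big(-\log G_{A_j}(ms/A_j)\big)_{m\le k}\in\R^k,\qquad0<s<1/k.$$

We claim that the vectors $L_j'(s_j)$, $j\ge j_0$, span $\R^k$. Given $\xi\in\R^k\setminus\{0\}$, let $l\ge1$ be least such that $\beta:=\sum_m\xi_mm^{2l}\neq0$. It exists by Vandermonde's determinant. By \eqref{eq:log},
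$$\xi\cdot L_j'(s_j)=2lb_l(1-A_j^{-2l})\beta\,s_j^{2l-1}+O_{\xi,k}(s_j^{2l+1}),$$
which is non-zero for large $j$. This proves the claim.

Choose $j_1,\dots,j_k$ for which these vectors form a basis. By the inverse function theorem, the image of $(t_1,\dots,t_k)\mapsto\sum_iL_{j_i}(t_i)$ contains a neighbourhood of $\sum_iL_{j_i}(s_{j_i})$. The tail $\sum_{j>N}L_j(s_j)$ tends to $0$ as $N\to\infty$. For large $N$ we can therefore delete all factors with $j>N$, and restore the first $k$ coefficients by adjusting $s_{j_1},\dots,s_{j_k}$. This proves \eqref{eq:finite}.

\subsection{The algorithm}

We use Tarski's theorem \cite{Ta}: a set defined from polynomial inequalities by logical operations and real quantifiers is semialgebraic, and for rational coefficients the quantifiers can be eliminated by an algorithm. Note that $G_A(m\theta)$ is a rational polynomial in $\cos\theta$. The algorithm proceeds by induction on $k$. As $0\in\Ac_k$, let $c\ne0$.

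Suppose first that $c_1=0$. If $c\in\Ac_k$, then some factor of prime order $p$ vanishes at $m=1$. Its angle is $\pi h/p$ with $p\nmid h$, so $c_m=0$ whenever $p\nmid m$, and $p\le k$ because $c\neq0$. If $c$ has this vanishing property for no prime $p\le k$, we reject it. If it has the property for $p$, then rescaling the parameters and using \eqref{eq:subgroup} shows that $c\in\Ac_k$ if and only if $(c_p,c_{2p},\dots)\in\Ac_{\lfloor k/p\rfloor}$. This is decided by induction.

Now let $c_1\ne0$, and put $B=4c_1^{-2}$. For an integer $M\ge\max(k,2)$, let $E_M\subseteq\Ac_k$ consist of the vectors in \eqref{eq:finite} with $N\le BM^2+1$ and all $A_j\le M^3$. This set is compact and semialgebraic. We claim that
\begin{equation}\label{eq:net}
c\in\Ac_k\quad\Longrightarrow\quad\dist(c,E_M)\le3k^4B/M^2
\end{equation}
in the maximum norm.

By Lemma \ref{lem:basic}(a), it is enough to prove the bound for reduced finite products with $\sum s_j^2\le B$. Replace each factor of width $s\le1/M$ by $\exp(-(1-A^{-2})s^2m^2/6)$. By \eqref{eq:log}, this changes it by at most $(ks)^4\le k^4s^2/M^2$. At most $BM^2$ factors remain, besides the sign. If one of them has order greater than $M^3$, replace it by the factor of order $M^3$ with the same width $s>1/M$. By Lemma \ref{lem:basic}(c), this changes it by at most $2ks/M^3\le2ks^2/M^2$. All factors are bounded by $1$, so the errors add up, and \eqref{eq:net} follows.

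For increasing $M$ we now test whether $c\in E_M$, and whether $\dist(c,E_M)>3k^4B/M^2$. If $c\in\Ac_k$, the first test eventually succeeds by \eqref{eq:finite}, and the second never does. If $c\notin\Ac_k$, the first never succeeds, and the second eventually does because $\Ac_k$ is closed. \qed

\section{Proof of Theorem \ref{thm:max}: the max curve for higher coefficients}\label{sec:max}

Fix $k\ge3$. By the \emph{point} of a measure or of a factor we mean the pair $(c_1,c_k)$. We need three lemmas.

\begin{lem}\label{lem:mixed}
\begin{enumerate}
\item[(a)] If $(x,y)$ is the point of a symmetric measure and $x\ge\cos(\pi/k)$, then $y\ge F_1(x)$.
\item[(b)] Let $(x_i,y_i)$, $1\le i\le r$, be points of symmetric measures with $x_i>0>y_i$, and suppose that $x:=\prod x_i\ge\cos^r(\pi/k)$. Then $\prod|y_i|\le(-1)^rF_r(x)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:third}
If $\cos^2(\pi/k)<x\le\cos(\pi/k)$, then $\min(F_1(x),F_3(x))\le-1/3$.
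\end{lem}

\begin{lem}\label{lem:positive}
Let $A$ be prime, $\pi/k<A\theta<\pi$, and $(x,y)=(G_A(\theta),G_A(k\theta))$. If $x>\cos^2(\pi/k)$ and $y>0$, then $T_k(\sqrt x)<0$ and $y\le F_2(x)$.
\end{lem}

The first two are proved after the theorem, and the third in Appendix \ref{apx:technical}.

\begin{proof}[Proof of Theorem \ref{thm:max} assuming the lemmas]
For sufficiency, let $t_0,\dots,t_3\ge0$ have sum $1$. Take $\rho=x^{t_0}$ and three factors of order $2$ with $\cos\theta_i=x^{t_i}$. The resulting square free attainable measure has $c_1=x$ and
$$c_k=x^{t_0k^2}\,T_k(x^{t_1})T_k(x^{t_2})T_k(x^{t_3}).$$
This continuous function on the simplex takes the values $F_1(x)$, $F_2(x)$, $F_3(x)$ and $F_\infty(x)$, and hence every value allowed by \eqref{eq:max}.

For necessity it suffices, by continuity, to consider a reduced finite product with prime orders. Let $(x_j,y_j)$ be the points of its factors. Then $|x_j|\ge x>1/4$. By Lemmas \ref{lem:mixed}(a) and \ref{lem:third}, the lower bound in \eqref{eq:max} holds whenever $y\ge-1/3$. It remains to prove the lower bound when $y<-1/3$, and the upper bound when $y>0$.

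Suppose first that some width $s_j$ is at least $\pi$. Order $2$ would give $x_j=0$, so Lemma \ref{lem:basic}(b) forces $A_j=3$ and $-1/3\le x_j<-1/4$. Then $x\le1/3$, and so $k=3$. Also $\cos2\theta_j<-7/8<-\sqrt3/2$, so that $\cos6\theta_j\le0$ and $|y|\le|y_j|\le1/3$. Since $F_2(x)=x(3-4x)^2\ge25/36$, we are done in this case.

Suppose now that all widths are less than $\pi$. Then all $x_j>0$, and $\varepsilon=1$. Replace each factor with $s_j>\pi/k$ and $y_j>0$ by two factors of order $2$ with point $(\sqrt{x_j},T_k(\sqrt{x_j}))$. By Lemma \ref{lem:positive}, this preserves $x$ and the sign of $y$, does not decrease $|y|$, and creates only factors with negative second coordinate. In view of \eqref{eq:dilate}, we may thus assume that each factor satisfies either $y_j<0$ or $0<y_j\le x_j^{k^2}$. Let $r$ be the number of factors with $y_j<0$.

If $r=0$, then $0<y\le F_\infty(x)$. If $r\ge2$, group the factors into two blocks (for even $r$) or three blocks (for odd $r$), each with an odd number of negative $y_j$. Lemma \ref{lem:mixed}(b) gives $0<y\le F_2(x)$ or $F_3(x)\le y<0$, respectively.

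Finally let $r=1$, say $y_1<0$. We are then in the case $y<-1/3$, so $y_1<-1/3$, and $A_1=2$ by Lemma \ref{lem:basic}(b). Write $x=\cos\psi$ with $0\le\psi<\pi/2$. By \eqref{eq:dilate}, $\cos(\sqrt2\pi/k)\le\cos^2(\pi/k)$, and hence
$$\pi/2<k\theta_1\le k\psi<\sqrt2\pi<17\pi/12 .$$
On $(\pi/2,17\pi/12]$ we have $\tan u<u$, because $\tan u-u$ is increasing and $\tan(17\pi/12)=2+\sqrt3<17\pi/12$. So on $[\theta_1,\psi]$ the positive function $f(t)=-\cos(kt)/(\cos t)^{k^2}$ has logarithmic derivative $k(k\tan t-\tan kt)>0$. We conclude that
$$-y\le-y_1(x/x_1)^{k^2}=f(\theta_1)x^{k^2}\le f(\psi)x^{k^2}=-F_1(x),$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mixed}]
Let $\widetilde T$ equal $T_k$ on $[\cos(\pi/k),1]$, and $-1$ on the rest of $[-1,1]$. Since $\cos(\pi/k)$ is the largest zero of $T_k'$, the function $\widetilde T$ is convex and continuously differentiable. Also $\widetilde T\le T_k$. Jensen's inequality gives $c_k\ge\widetilde T(c_1)$ for every symmetric measure, which proves (a).

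In (b) it follows that $x_i<\cos(\pi/2k)$ and $|y_i|\le-\widetilde T(x_i)$. Now $T_k(x)$ is a monomial times a product of factors $x^2-\xi^2$ with $\xi$ real, and $u\mapsto\log|e^{2u}-\xi^2|$ is concave on each side of its singularity. Hence $u\mapsto\log(-\widetilde T(e^u))$ is concave for $e^u<\cos(\pi/2k)$. Therefore
$$\prod_i|y_i|\le\big(-\widetilde T(x^{1/r})\big)^r=(-1)^rF_r(x),$$
where the last step uses $x^{1/r}\ge\cos(\pi/k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:third}]
If $x\ge\cos(4\pi/3k)$, then $F_1(x)\le-1/2$. Otherwise \eqref{eq:dilate}, with $\lambda=16/9>\sqrt3$, gives $\cos^3(\pi/k)<x<\cos^3(3\pi/4k)$. Hence $F_3(x)\le-2^{-3/2}<-1/3$.
\end{proof}

\section{Proof of Theorem \ref{thm:wild}: no finite list of inequalities}\label{sec:wild}

We show that the number of factors of a given small width can be read off from the coefficients by polynomials. Let $\N=\{0,1,2,\dots\}$.

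\begin{prop}\label{prop:count}
Let $r\ge1$ and $k=2r+1$. There are polynomials $\Phi_0,\dots,\Phi_r\in\Q[c_1,\dots,c_k,\tau]$ and an integer $C\ge1$ such that, with
$$\Delta(c,\tau):=C\big(|\Phi_0(c,\tau)|+\tau^k(1-c_1)^{k+1}\big),$$
the following hold.
\begin{enumerate}
\item[(a)] If $c\in\Ac_k$, $c_1>1-1/C$ and $\tau\ge1$, then $\dist(\Phi_i(c,\tau),\N)\le\Delta(c,\tau)$ for $1\le i\le r$.
\item[(b)] For each $(n_1,\dots,n_r)\in\N^r$ there are points $c(\tau)\in\Ac_k$ such that, as $\tau\to\infty$, we have $c_1(\tau)\to1$, $\Delta(c(\tau),\tau)\to0$, and $\Phi_i(c(\tau),\tau)\to n_i$ for $1\le i\le r$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:wild} assuming Proposition \ref{prop:count}]
(1) Projections of semialgebraic sets are semialgebraic, so we may take $k=3$, $r=1$, and also $\delta<1/C$. Suppose that $X=\Ac_3\cap\{c_1>1-\delta\}$ is semialgebraic. Then so is the set of $z\in\R$ for which $(z,0)$ lies in the closure of
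$$\{(\Phi_1(c,\tau),\Delta(c,\tau)):\ c\in X,\ \tau\ge1\}.$$
By the proposition this set is $\N$. But a semialgebraic subset of $\R$ is a finite union of points and intervals.

(2) It suffices to take $k=19$ and $r=9$. By Matiyasevich's nine unknowns theorem (see \cite{Jo}), no algorithm decides whether a given $D\in\Z[z_1,\dots,z_9]$ has a zero in $\N^9$. Let $\Omega_D$ be the set of $c\in\R^{19}$ with $c_1>1-1/C$ such that, for some $\tau\ge1$, we have $|D|<1$ throughout the closed cube
$$\{z:\ |z_i-\Phi_i(c,\tau)|\le\Delta(c,\tau)\text{ for }1\le i\le9\}.$$
This set is open. By Tarski's theorem it is semialgebraic, with a description computable from $D$. If it meets $\Ac_{19}$, then by (a) the cube contains a point of $\N^9$, at which the integer value of $D$ must be $0$. Conversely, if $D$ has a zero in $\N^9$, then (b) gives a point of $\Omega_D\cap\Ac_{19}$.
\end{proof}

For the proposition we need some notation. Put
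$$\kappa_l(A):=\frac{1-A^{-2l}}{1-4^{-l}}\in[1,4/3].$$
For a polynomial $R(w)=\sum_{l\ge1}\alpha_lw^l$, let $R^{[A]}(w):=\sum_l\alpha_l\kappa_l(A)w^l$. Thus $R^{[2]}=R$. The next lemma is proved in Appendix \ref{apx:technical}.

\begin{lem}\label{lem:poly}
For each $r\ge0$ there are distinct positive integers $w_1,\dots,w_r$ such that $R_0(w):=w\prod_i(1-w/w_i)^2$ satisfies
$$R_0^{[A]}(w)\gg w+w^{2r+1}$$
uniformly for $A\ge3$ and $w\ge0$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Implied constants depend only on $r$. Consider a reduced finite product with $\eta:=1-c_1$ small. By Lemma \ref{lem:basic}(a), $\sum s_j^2\ll\eta$. In particular $\varepsilon=1$, and $1-c_m\ll\eta$ for $m\le k$. Put $\Sigma_l=\sum_j\kappa_l(A_j)s_j^{2l}$. Expanding $-\log c_m$ in powers of $1-c_m$, and also by \eqref{eq:log}, gives
$$\sum_{l=1}^k\frac{(1-c_m)^l}{l}=\sum_{l=1}^kb_l(1-4^{-l})m^{2l}\,\Sigma_l+O(\eta^{k+1}),\qquad m\le k .$$
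The matrix of this system is rational and invertible. Hence $\Sigma_l=P_l(c)+O(\eta^{k+1})$ for certain fixed $P_l\in\Q[c_1,\dots,c_k]$. For $R=\sum_{l=1}^k\alpha_lw^l$ and $\tau\ge1$ we obtain
\begin{equation}\label{eq:Phi}
\Phi_R(c,\tau):=\sum_{l=1}^k\alpha_l\tau^lP_l(c)=\sum_jR^{[A_j]}(\tau s_j^2)+O_R(\tau^k\eta^{k+1}).
\end{equation}

Take $R_0$ from Lemma \ref{lem:poly}. For $1\le i\le r$, let $R_i\in\Q[w]$ be the Hermite interpolation polynomial of degree at most $2r$ with
$$R_i(0)=0,\qquad R_i(w_h)=\delta_{ih},\qquad R_i'(w_h)=0\qquad(1\le h\le r).$$
Set $\Phi_i=\Phi_{R_i}$ for $0\le i\le r$. For $i\ge1$ we have
$$\dist\big(R_i^{[A]}(w),\{0,1\}\big)\ll R_0^{[A]}(w)\qquad(A\ge2,\ w\ge0).$$
For $A\ge3$ this follows from Lemma \ref{lem:poly}. For $A=2$ it follows by comparing orders of vanishing at $0,w_1,\dots,w_r$, and degrees at infinity. Summing over the factors and using \eqref{eq:Phi} proves (a) for finite products, once $C$ is large. The general case follows by continuity.

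For (b), take $n_i$ factors of order $2$ and width $\sqrt{w_i/\tau}$, for each $i$. Then $\tau\eta$ is bounded, so the error term in \eqref{eq:Phi} tends to $0$. The main term is $0$ for $R_0$, and $n_i$ for $R_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:volume}: the volume of $\Ac_k$}\label{sec:volume}

\subsection{The lower bound}

Define $\Psi:[0,2\pi)^k\to\Ac_k$ by $\Psi_m(\theta)=\prod_{j\le k}\cos(m\theta_j)$. Its Jacobian is
$$J=\Big(\prod_m\Psi_m\Big)\det(-m\tan m\theta_j)_{m,j}.$$
The functions $\tan m\theta$ have distinct first positive poles, so they are linearly independent, and $J\not\equiv0$. Moreover $J$ is a trigonometric polynomial with Fourier coefficients in $2^{-k^2}\Z[i]$. Hence $\int|J|\ge(2\pi)^k2^{-k^2}$.

Each $\Psi_m$ is a polynomial of degree at most $k^2$ in the variables $\cos\theta_j$. By B\'ezout's theorem, a point has at most $2^kk^{2k}$ preimages with $J\ne0$. The area formula now gives $\vol(\Ac_k)\ge2^{-k^2}k^{-2k}$, which exceeds $e^{-k^2}$ for large $k$.

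\subsection{The upper bound}

Let $\delta=1/12000$, $L=\lceil k/10\rceil$ and $\eta=e^{-2L}$. The integral of $\prod|c_m|^{-1/2}$ over $[-1,1]^k$ is $4^k$, so the points with $\prod|c_m|\le e^{-\delta k^2}$ occupy a volume of at most $4^ke^{-\delta k^2/2}$. It is therefore enough to cover, by finitely many closed cubes of small total volume, the reduced finite products with
\begin{equation}\label{eq:big}
\prod_{m\le k}|c_m|>e^{-\delta k^2}.
\end{equation}
By Lemma \ref{lem:basic}(a), such a product satisfies
\begin{equation}\label{eq:widths}
\prod_j(1+s_j^2/4)\le e^{2\delta k^2}.
\end{equation}
Call a factor \emph{wide} if its width is at least $1/k$, and \emph{narrow} otherwise.

We first show that there are at most $L$ wide factors. Given one, let $h$ be the largest integer with $h\le k/2$ and $h\theta\le\pi/2$. Then $h\ge k/3$ or $h\theta\ge\pi/4$, and in both cases $A\|h\theta\|\ge1/3$. For each $m\le k-h$, one of $A\|m\theta\|$ and $A\|(m+h)\theta\|$ is thus at least $1/6$. So $A\|m\theta\|\ge1/6$ for at least $k/4$ values of $m\le k$, and Lemma \ref{lem:basic}(a) gives
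$$\prod_{m\le k}|G_A(m\theta)|\le(145/144)^{-k/8}\le e^{-k/1200}.$$
The claim now follows from \eqref{eq:big}.

For the wide factors put $n_j=\lceil s_j\rceil$. By \eqref{eq:widths}, $\prod n_j\le X:=3^Le^{\delta k^2}$. By Lemma \ref{lem:basic}(c), the $j$-th factor is determined to within $O(k\eta)$, for all $m\le k$, by $n_j$, $\lfloor s_j/\eta\rfloor$ and $\min(A_j,\lceil n_j/\eta\rceil)$. Given $n_j$, there are $O(n_j\eta^{-2})$ choices for these data. Summing over the tuples $(n_j)$, and using $\prod n_j\le X^3\prod n_j^{-2}$, we find at most $e^{O(k)}X^3\eta^{-2L}$ choices in all.

By \eqref{eq:log}, the product of the narrow factors is
$$\exp\Big(-\sum_{l\ge1}b_l(m/k)^{2l}W_l\Big),\qquad W_l=\sum_{j\text{ narrow}}(1-A_j^{-2l})(ks_j)^{2l}.$$
By \eqref{eq:widths} we have $0\le W_l\ll k^4$ for all $l$, so the terms with $l>L$ contribute $O(k^4\pi^{-2L})=O(k^4\eta)$. Specifying $W_1,\dots,W_L$ to within $k^4\eta$ therefore determines this product to within $O(k^4\eta)$. This involves at most $e^{O(k)}\eta^{-L}$ choices.

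Altogether $e^{3\delta k^2+O(k)}\eta^{-3L}$ cubes of side $O(k^4\eta)$ suffice. Their total volume is at most
$$\exp\big(3\delta k^2-2L(k-3L)+O(k\log k)\big)\le e^{-k^2/10}$$
for large $k$. \qed

\appendix

\section{Proof of Proposition \ref{prop:cosine}: the densities $1+a\cos4\phi$}\label{apx:cosine}

The measure has $c_1=a/2$ and $c_m=0$ for $m\ge2$. Both of the sequences
$$\frac{\sin(\pi m/2)}{\pi m/2}\prod_{p\ge3}\cos\frac{\pi m}{2p}$$
and
$$G_3\Big(\frac{\pi m}6\Big)\,G_5\Big(\frac{\pi m}{15}\Big)\,\frac{\sin(\pi m/30)}{\pi m/30}\prod_{p\ge5}\cos\frac{\pi m}{2p}$$
vanish for all $m\ge2$. At $m=1$ they equal $a_0/2$ and $a_*/2$, respectively. By \eqref{eq:split} and Theorems \ref{thm:class} and \ref{thm:sqfree}, both are attainable, and the first is square free attainable. Multiplying them by $(\pm1)^m\rho^{m^2}$ proves sufficiency.

For necessity we may assume that $a>2/3$. Take a representation \eqref{eq:class} with reduced angles. In the square free case $q=1$, as $c_1\neq0$, and all orders are $2$. Since $c_1>1/3$, Lemma \ref{lem:basic}(b) shows that all widths are less than $\pi$. The product converges absolutely, so for each $m\ge2$ the number $N(m)$ of factors vanishing at $m$ is at least $1$.

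Consider a factor of prime order $A$ that vanishes at some positive integer. Its width is $\pi h/d$ with coprime $1\le h<d$ and $A\nmid h$, and its positive integer zeros form the set $Z(d,A)=\{dn:n\ge1,\ A\nmid n\}$. Its value at $1$ is
$$\prod_{A\nmid n}\Big(1-\frac{h^2}{d^2n^2}\Big)\le\prod_{m\in Z(d,A)}(1-m^{-2}).$$
Put $w(m)=-\log(1-m^{-2})$. Since $\sum_{m\ge2}w(m)=\log2$, we obtain
$$-\log a\ge\sum_{m\ge2}w(m)\big(N(m)-1\big).$$

A factor vanishing at a prime $p$ must have $d=p$. Choose one for each $p$, and let $A_p$ be its order. Then $N(m)\ge\omega(m)-\sum_p\one_{pA_p\mid m}$, where $\omega(m)$ is the number of distinct prime divisors of $m$. As $N(m)\ge1$, any weights $0\le\lambda(m)\le w(m)$ give
\begin{equation}\label{eq:dual}
-\log a\ge\sum_{m\ge2}\lambda(m)\big(\omega(m)-1\big)-\sum_p\Lambda(pA_p),\qquad\Lambda(d):=\sum_{d\mid m}\lambda(m).
\end{equation}
Let $g(d)=\sum_{n\text{ odd}}w(dn)=-\log\cos(\pi/2d)$. By Wallis' product,
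$$\sum_{m\ge3\text{ odd}}w(m)\big(\omega(m)-1\big)=\sum_{p\ge3}g(p)-\log\frac4\pi=-\log a_0 .$$
In the square free case all $A_p=2$. Taking $\lambda=w$ on odd numbers and $\lambda=0$ on even numbers in \eqref{eq:dual} gives $a\le a_0$.

In the general case take $\lambda(m)=w(m)$ for odd $m\ne9$,
$$\lambda(6)=\lambda(10)=g(15),\qquad\lambda(2p)=g(3p)\quad(p\ge7),$$
and $\lambda=0$ elsewhere. Since $m^2w(m)$ is decreasing, $g(3p)\le\frac49\cdot\frac{\pi^2}8w(2p)<w(2p)$, so these weights are admissible. For the same reason,
$$\Lambda(9)\le\tfrac{225}{81}\big(\tfrac{\pi^2}8-1\big)w(15)<g(15).$$
Further, $\Lambda(4)=0$, $\Lambda(2p)=\lambda(2p)$ for odd $p$, and $\Lambda(d)=g(d)$ for odd $d\ge15$. As $g$ is decreasing, it follows that $\Lambda(pA_p)\le g(15)$ for $p=2,3,5$, and $\Lambda(pA_p)\le g(3p)$ for $p\ge7$. The first sum in \eqref{eq:dual} equals $-\log a_0+2g(15)+\sum_{p\ge7}g(3p)$. Hence
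$$-\log a\ge-\log a_0-g(15)=-\log a_*,$$
which completes the proof. \qed

\section{Proofs of the technical lemmas}\label{apx:technical}

\begin{proof}[Proof of Lemma \ref{lem:positive}]
Write $x=\cos^2\phi$ with $0<\phi<\pi/k$. Then $T_k(\sqrt x)=\cos k\phi$ and $F_2(x)=\cos^2k\phi$.

If $A=2$, then $\cos\theta>\cos^2(\pi/k)\ge\cos(\sqrt2\pi/k)$ by \eqref{eq:dilate}. So $\pi/2<k\theta<3\pi/2$ and $y<0$. This case does not occur.

If $A=3$, then $x=1-\frac43\sin^2\theta$, so $\theta<\phi$. Since $\pi/3<k\theta<\pi$ and $y>0$, we have $2\pi/3<k\theta<k\phi<\pi$. Hence $\cos k\phi<0$ and $y\le\cos^2k\theta\le\cos^2k\phi$.

If $A\ge5$, then $1-A^{-2l}>8/9>2(4^l-1)9^{-l}$ for all $l$. Comparing the series \eqref{eq:log} gives $x\le\cos^2(A\theta/3)$, that is, $A\theta\le3\phi$. Thus $\pi/A<k\theta<3\pi/5$, so $\|k\theta\|\ge\pi/A$, and $y\le1/4$ by Lemma \ref{lem:basic}(b). Since $y>0$, we must have $kA\theta>2\pi$. Therefore $2\pi/3<k\phi<\pi$, and $\cos k\phi<-1/2$. Both assertions follow.
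\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
For $l\ge1$ the function
$$\frac{(1-u^l)(1-u^{l+2})}{(1-u^{l+1})^2}=1-\big(u^{-l/2}+u^{1-l/2}+\dots+u^{l/2}\big)^{-2}$$
is strictly decreasing on $(0,1)$. Comparing $u=A^{-2}\le1/9$ with $u=1/4$, we see that for fixed $l$ the ratio $\kappa_l\kappa_{l+2}/\kappa_{l+1}^2$ is bounded below, for $A\ge3$, by a constant greater than $1$. Hence
\begin{equation}\label{eq:quadratic}
\kappa_l(A)-2\kappa_{l+1}(A)v+\kappa_{l+2}(A)v^2\gg_l(1+v)^2\qquad(A\ge3,\ v\ge0).
\end{equation}

We argue by induction on $r$, the case $R_0=w$ being clear. Suppose that $R$, of degree $l=2r+1$, has the required property. Let $Q(w)=R(w)(1-w/W)^2$, where $W$ is a positive integer. The implied constants below do not depend on $W$ or $A$. Apply \eqref{eq:quadratic} to the leading term of $R$, and bound the other terms trivially. This gives, for some $\alpha>0$,
$$Q^{[A]}(w)\ge\big(\alpha w^l-O(w^{l-1})\big)(1+w/W)^2\qquad(w\ge1).$$
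So there is $w_*$, independent of $W$, such that $Q^{[A]}(w)\gg w^l(1+w/W)^2$ for $w\ge w_*$. On $[0,w_*]$ we have $Q^{[A]}(w)=R^{[A]}(w)+O(w/W)$, which is $\gg w$ once $W$ is large. Any sufficiently large $W$ may therefore serve as $w_{r+1}$.
\end{proof}

\end{document}
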